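\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\sub}{\subset}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rems}{Remarks}

\title{Universally Koszul algebras need not be coherent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct, over any field, a graded algebra of global dimension two in which every right ideal generated by linear forms has a linear resolution, while the right ideal generated by a certain quadratic element is not finitely presented. This answers a question of Piontkovski. We also show that coherence of universally Koszul algebras cannot be tested on ideals generated in bounded degrees.
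\end{abstract}

\maketitle

\centerline{\sc Introduction}

\bigskip

The purpose of this paper is to answer a question of Piontkovski about two properties of graded algebras. Recall that a graded algebra $A$ is called {\it right coherent} if every finitely generated homogeneous right ideal of $A$ is finitely presented. This is the condition under which finitely presented modules form an abelian category, and it allows one to attach a noncommutative projective scheme to a non-Noetherian algebra (see \cite{P}). The algebra $A$ is called (right) {\it universally Koszul} if every right ideal generated by elements of degree $1$ has a linear free resolution. For commutative algebras this notion is due to Conca \cite{C}. It says that all such ideals together form a Koszul filtration in the sense of \cite{CTV}. It also appears in the study of Galois cohomology (see \cite{MPPT}).

Piontkovski extended the theory of Koszul filtrations to right ideals in noncommutative algebras in \cite{Pi1}, and developed its analogy with coherence in \cite{Pi2}. The analogy rests on the following observation. An algebra is coherent iff the class of finitely generated right ideals is closed under the operation $I\mapsto\{a: va\in I\}$ for homogeneous elements $v$. It is universally Koszul iff the class of right ideals generated by linear forms is closed under this operation for linear forms $v\notin I$. Question 7.8 of \cite{Pi1} asks whether a universally Koszul algebra is always coherent.

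We show that the answer is negative over every field. Namely, the algebra with generators $x,y,t,z_1,z_2,z_3$ and relations
\begin{equation}\label{example}
tx=xt,\quad ty=yt,\quad tz_1=xz_2,\quad tz_2=yz_1+xz_3,\quad tz_3=-yz_2
\end{equation}
is universally Koszul of global dimension $2$, but the right annihilator of $t^2+xy-yx$ is a free module of infinite rank (Theorem \ref{mainthm}). Neither the degree of this element nor the global dimension can be lowered: annihilators of linear forms are finitely generated by the above observation, and graded algebras of global dimension $1$ are free, hence coherent. One might hope to recover coherence by also testing ideals with generators of degree at most $D$, for some fixed $D$. We prove that this fails for every $D$ (Theorem \ref{boundedthm}).

The closest earlier construction is that of Polishchuk \cite{P}, sec.~3, Example 2. After passing to the opposite algebra, his example has generators $x,t,z$ and relations $tx=xt$, $tz=0$. It is Koszul and left coherent, but not right coherent. However, the failure of coherence is already visible on the ideal generated by the linear form $t$, so this algebra is not universally Koszul. We replace the relation $tz=0$ by a matrix relation $tz=Nz$, where $N$ is a linear pencil in several free variables commuting with $t$. It turns out that ideals generated by linear forms test the invertibility of $1-N$ only at scalar values of the variables. To pass this test one can use a linear space of nilpotent matrices that generates a non-nilpotent algebra. The space of $3\times 3$ matrices behind \eqref{example} is a classical one (see e.g. \cite{MOR}). Ideals generated in bounded degrees test invertibility only on matrices of bounded size, and in this case we obtain a suitable pencil from a polynomial identity.

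As in \cite{Pi1}, universal Koszulity is a one-sided condition here. The algebra \eqref{example} does not satisfy its left-hand version, and we do not know whether an algebra that is universally Koszul on both sides has to be coherent.

{\it Conventions}. We fix an arbitrary field $k$. All graded algebras are connected and generated by finitely many elements of degree $1$, and we set $A_+=\oplus_{i>0}A_i$. Unless stated otherwise, modules are graded right modules and ideals are homogeneous. The shift is defined by $X(j)_i=X_{i+j}$.

\section{Preliminaries on linear ideals}

Let $A$ be a graded algebra.

\begin{defi}
A right ideal of $A$ is called {\it linear} if it has the form $WA$ for a subspace $W\sub A_1$. The algebra $A$ is called {\it universally Koszul} if for every linear ideal $I$ and every $i\ge 0$ the space $\Tor^A_i(A/I,k)$ is concentrated in degree $i$.
\end{defi}

It is enough to check this condition for $i=2$. This is the standard argument for Koszul filtrations (see \cite{CTV}, \cite{Pi1}), which we include for completeness.

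\begin{lem}\label{uklem}
Assume that $\Tor_2^A(A/I,k)$ is concentrated in degree $2$ for every linear ideal $I$. Then $A$ is universally Koszul.
\end{lem}

\begin{proof}
Let $W'=W\oplus kv\sub A_1$ and $J=\{a\in A: va\in WA\}$. Then $J\sub A_+$, and there is an exact sequence
$$0\ra (A/J)(-1)\ra A/WA\ra A/W'A\ra 0.$$
In the induced exact sequence
$$\Tor_2^A(A/W'A,k)_{j+1}\ra\Tor_1^A(A/J,k)_j\ra\Tor_1^A(A/WA,k)_{j+1}$$
the outer terms vanish for $j\ge 2$. Hence $J$ is linear. The assertion now follows from the exact sequences
$$\Tor_i^A(A/WA,k)_j\ra\Tor_i^A(A/W'A,k)_j\ra\Tor_{i-1}^A(A/J,k)_{j-1}$$
by induction on $i$ and, for fixed $i$, on $\dim W'$.
\end{proof}

We will use the following two facts about coherence.

\begin{prop}[\cite{P}, Propositions 3.1 and 3.3]\label{cohprop}
(i) If $A$ is right coherent, then $\Tor_2^A(X,k)$ is finite-dimensional for every finitely presented module $X$.

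\noindent
(ii) Assume that $A=I\oplus A'$, where $A'$ is a right Noetherian graded subalgebra and $I$ is a two-sided ideal which is free as a left $A$-module. Then $A$ is right coherent.
\end{prop}

\section{Matrix pencils and a criterion for universal Koszulity}

Let $U$ be a vector space with a basis $x_1,\ldots,x_n$, where $n\ge 1$. Let $F=T(U)$ be the free algebra, and let $C=F[t]$, where $t$ is a central variable of degree $1$. The algebra $C$ is a domain. It is right coherent by Proposition \ref{cohprop}(ii), applied to the decomposition $C=CU\oplus k[t]$.

Fix $m\times m$ matrices $N_1,\ldots,N_n$ over $k$, where $m\ge 1$, and set
$$N=\sum_s N_sx_s\in M_m(F),\qquad L=t-N\in M_m(C).$$
For $\la\in k^n$ we write $N(\la)=\sum_s\la_sN_s$. Let $Z$ be a vector space with a basis $z_1,\ldots,z_m$, and let $z$ be the column formed by these elements.

\begin{defi}
We denote by $A(N)$ the quadratic algebra generated by $V=U\oplus kt\oplus Z$ with the relations
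$$tx_s=x_st\quad (1\le s\le n),\qquad tz=Nz.$$
\end{defi}

In this section we write $A=A(N)$. Order the words of each length lexicographically, with $t$ as the largest letter. The leading words of the relations are then $tx_s$ and $tz_i$, and they have no overlaps. By the Diamond Lemma \cite{B}, the elements $wt^e$, where $w$ is a word in the letters $x_s$, $z_i$ and $e\ge 0$, form a basis of $A$. In particular, $C$ is a subalgebra of $A$. Note also that the relations are homogeneous with respect to the number of letters from $Z$. We call this second grading the {\it $z$-degree}.

Set $P=FZ\sub A$. This is a left $C$-submodule, and it is free as a left $F$-module, with basis $z_1,\ldots,z_m$. Since $L$ is monic in $t$, we have a free resolution
\begin{equation}\label{Pres}
0\ra C(-2)^m\stackrel{\cdot L}{\longrightarrow}C(-1)^m\ra P\ra 0,
\end{equation}
in which elements of the free modules are written as rows. Splitting each basis word after its first letter from $Z$, we obtain a decomposition of $C$-bimodules
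\begin{equation}\label{decomp}
A=C\oplus (P\ot A).
\end{equation}
Here $P\ot A$ is embedded by multiplication as the ideal of elements of positive $z$-degree. Iterating, we get $A=\oplus_{j\ge 0}P^{\ot j}\ot C$, so $A$ is a free right $C$-module.

For a $C$-module $X$ let us define two graded vector spaces:
\begin{align*}
K'(X)&=\{(\xi_1,\ldots,\xi_n)\in X^n:\ \xi_st=0\text{ for all }s,\ \textstyle\sum_s\xi_sx_s=0\},\\
K''(X)&=\{\eta=(\eta_1,\ldots,\eta_m)\in X^m:\ \eta L=0\}.
\end{align*}
Both functors are left exact and commute with direct sums.

\begin{lem}\label{torlem}
(i) The algebra $A$ is Koszul of global dimension $2$, and for every $A$-module $X$ one has
$$\Tor_2^A(X,k)\simeq K'(X)(-2)\oplus K''(X)(-2).$$

\noindent
(ii) For every $C$-module $X$ one has $\Tor_2^C(X,k)\simeq K'(X)(-2)$ and $\Tor_1^C(X,P)\simeq K''(X)(-2)$.
\end{lem}

\begin{proof}
(i) Let $R\sub V\ot V$ be the space of relations, so that $\dim R=n+m$. The complex of left modules
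$$0\ra A\ot R\ra A\ot V\ra A\ra k\ra 0$$
is exact except possibly at $A\ot R$, as it is for any quadratic algebra. Our basis shows that the Hilbert series of $A$ is the inverse of
$$(1-(n+m)\tau)(1-\tau)=1-(\dim V)\tau+(\dim R)\tau^2.$$
Hence the complex is exact everywhere. This proves the first assertion and identifies $\Tor_2^A(X,k)$ with the kernel of $X\ot R\ra X\ot V$. This map sends
$$\sum_s\xi_s\ot(t\ot x_s-x_s\ot t)+\sum_{i,j}\eta_i\ot L_{ij}\ot z_j$$
to
$$\sum_s\xi_st\ot x_s-\Bigl(\sum_s\xi_sx_s\Bigr)\ot t+\sum_j(\eta L)_j\ot z_j,$$
which gives the formula.

(ii) The first isomorphism is obtained by the same argument with $Z=0$. The second follows from \eqref{Pres}.
\end{proof}

Thus $\Tor_2^A(X,k)$ depends only on the restriction of $X$ to $C$. For quotients by linear ideals this restriction is easy to describe.

\begin{lem}\label{reslem}
Let $W\sub A_1$ be a subspace, and let $W_0=W\cap C_1$. Then the $C$-module $A/WA$ is isomorphic to the direct sum of $C/W_0C$ and a free module.
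\end{lem}

\begin{proof}
Set $Y=A/W_0A$ and $\ov{P}=P/W_0P$. The module $Y$ is graded by the $z$-degree, and \eqref{decomp} gives
$$Y=(C/W_0C)\oplus(\ov{P}\ot A).$$
Choose a basis $w_1,\ldots,w_q$ of a complement to $W_0$ in $W$, and write $w_j=v_j+\zeta_j$ with $v_j\in C_1$ and $\zeta_j\in Z$. The elements $\zeta_j$ are linearly independent in $\ov{P}_1=Z$. Let $Q$ be a graded complement to their span in $\ov{P}$. Then we have a decomposition of $C$-modules
$$Y=Y'\oplus\bigoplus_j(\zeta_j\ot A),\qquad\text{where}\quad Y'=(C/W_0C)\oplus(Q\ot A).$$
Let $\Theta$ be the $C$-linear endomorphism of $Y$ which is the identity on $Y'$ and sends $\zeta_j\ot a$ to the class of $w_ja$. The map $\Theta-1$ lowers the $z$-degree by one, so it is locally nilpotent. Therefore, $\Theta$ is an automorphism, and
$$A/WA=Y\big/\textstyle\sum_jw_jA\simeq Y'.$$
It remains to recall that $A$ is a free right $C$-module.
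\end{proof}

Consider the following conditions on the pencil $N$:

\smallskip
\noindent
(a) the matrix $1-N(\la)$ is invertible for every $\la\in k^n$;

\noindent
(b) there is no nonzero row $\rho\in k^m$ such that $\rho N_s=0$ for all $s$.

\begin{lem}\label{vanlem}
(i) Assume (b). Let $X$ be a $C$-module with $Xt=0$, and let $i$ be such that the multiplication map $X_i\ot U\ra X_{i+1}$ is injective. Then $K'(X)_i=K''(X)_i=0$.

\noindent
(ii) Assume (a) and (b). Let $X=C/W_0C$, where $W_0\sub C_1$. Then $K'(X)$ and $K''(X)$ are concentrated in degree $0$. If $t\notin W_0$, they are zero.
\end{lem}

\begin{proof}
(i) By assumption, an equation $\sum_s\xi_sx_s=0$ with $\xi_s\in X_i$ forces all $\xi_s$ to vanish. This shows that $K'(X)_i=0$. For $\eta\in K''(X)_i$ we have $\sum_s(\eta N_s)x_s=0$, hence $\eta N_s=0$ for all $s$. Now (b) gives $\eta=0$.

(ii) If $t\in W_0$, then $X=F/U_0F$, where $U_0=W_0\cap U$. For $i\ge 1$ we have $X_i=(U/U_0)\ot U^{\ot(i-1)}$, so part (i) applies.

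Now assume that $t\notin W_0$. Choose a linear functional on $C_1$ that vanishes on $W_0$ and takes the value $1$ on $t$. Let $\la_s$ be its value on $x_s$, and set $x'_s=x_s-\la_st$. Then $C=F'[t]$, where $F'$ is the free algebra on the elements $x'_s$, and $W_0\sub F'_1$. Hence $X=(F'/W_0F')[t]$. Multiplication by $t$ is injective on $X$, so $K'(X)=0$. Furthermore,
$$L=(1-N(\la))t-\sum_sN_sx'_s.$$
Let us view a nonzero element $\eta\in X^m$ as a polynomial in $t$, with leading term $\eta't^e$. The coefficient of $t^{e+1}$ in $\eta L$ is $\eta'(1-N(\la))$, which is nonzero by (a). Thus $K''(X)=0$.
\end{proof}

Now we can prove our criterion.

\begin{thm}\label{critthm}
(i) The algebra $A(N)$ is universally Koszul iff $N$ satisfies (a) and (b).

\noindent
(ii) For every $N$ the algebra $A(N)$ is left coherent and is not right coherent.
\end{thm}

\begin{proof}
(i) Assume (a) and (b). The case $W_0=0$ of Lemma \ref{vanlem}(ii) shows that $K'$ and $K''$ vanish on free $C$-modules. By Lemmas \ref{reslem} and \ref{vanlem}(ii), the spaces $K'(A/WA)$ and $K''(A/WA)$ are therefore concentrated in degree $0$ for every $W\sub A_1$. It remains to apply Lemmas \ref{torlem}(i) and \ref{uklem}.

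Conversely, suppose that $\rho(1-N(\la))=0$ for some $\la$ and some $\rho\neq 0$. Let $W$ be spanned by the elements $x_s-\la_st$. Then $A/WA$ contains the $C$-submodule $C/WC=k[t]$, and $\rho t^i$ is a nonzero element of $K''(A/WA)_i$ for every $i\ge 0$. Similarly, if $\rho\neq 0$ and $\rho N_s=0$ for all $s$, then for $W=kt$ the space $K''(A/WA)_i$ contains the nonzero element $\rho x_1^i$. In both cases $\Tor_2^A(A/WA,k)$ is infinite-dimensional.

(ii) We have $A=(U\oplus Z)A\oplus k[t]$. The first summand is a two-sided ideal, and our basis shows that it is free as a right module. So $A$ is left coherent by Proposition \ref{cohprop}(ii), applied to the opposite algebra.

By Proposition \ref{cohprop}(i), it remains to find a finitely presented module $X$ with infinite-dimensional $\Tor_2^A(X,k)$. If (b) fails, we have just seen that $X=A/tA$ is such a module. Assume that (b) holds. Then there are nonzero products of the matrices $N_s$ of every length, so $N^i\neq 0$ in $M_m(F)$ for all $i$. Let $X=A^m/LA^m$, where elements of $A^m$ are now written as columns, and let $e=(e_1,\ldots,e_m)$ be the row of standard generators of $X$. Then $eL=0$, and hence $et^i\in K''(X)$ for all $i$. To see that $et^i\neq 0$, consider its image under the map $X\ra C^m/LC^m$ induced by the projection $A\ra C$. Since $L$ is monic in $t$, we can identify $C^m/LC^m$ with $F^m$, and the entries of $et^i$ go to the columns of $N^i$. Thus $K''(X)$ is infinite-dimensional, and we conclude by Lemma \ref{torlem}(i).
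\end{proof}

\section{Examples of noncoherent universally Koszul algebras}

From now on $n=2$ and $F=k\lan x,y\ran$. We start with the example from the introduction.

\begin{thm}\label{mainthm}
Over any field, the algebra $A$ with relations \eqref{example} is universally Koszul of global dimension $2$. The right annihilator of $f=t^2+xy-yx$ is a free $A$-module of infinite rank. In particular, the ideal $fA$ is not finitely presented.
\end{thm}

\begin{proof}
We have $A=A(N)$ for
$$N=\begin{pmatrix}0&x&0\\ y&0&x\\ 0&-y&0\end{pmatrix}.$$
For scalar values of $x$ and $y$, the trace, the determinant and the sum of the principal $2\times 2$ minors of this matrix all vanish. Hence $N(\la)$ is nilpotent for every $\la$, and (a) holds. Condition (b) follows from the formula
$$(\rho_1,\rho_2,\rho_3)N=(\rho_2y,\ \rho_1x-\rho_3y,\ \rho_2x).$$
So the first assertion follows from Theorem \ref{critthm} and Lemma \ref{torlem}.

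Since $C$ is a domain, \eqref{decomp} shows that the right annihilator of $f$ is equal to $P_f\ot A$, where $P_f=\{p\in P: fp=0\}$. Set $c=yx-xy$, so that $f=t^2-c$. The relations give
$$t^2z_2=ytz_1+xtz_3=cz_2,$$
that is, $fz_2=0$. Since $f$ commutes with $c$, the space $P_f$ contains the linearly independent elements $c^jz_2$, $j\ge 0$.
\end{proof}

To control ideals generated in higher degrees, we pass to the quadratic algebra
$$B(N)=A(N)/(Z\cdot V).$$
By \eqref{decomp} we have $B(N)=C\oplus P$, where $P$ is a two-sided ideal and $P\cdot B(N)_+=0$.

\begin{lem}\label{Blem}
Let $B=B(N)$ and let $I\sub B_+$ be a finitely generated right ideal. Let $\ov{I}$ be its image in $C=B/P$, and set $X=C/\ov{I}$.

\noindent
(i) If $K''(X)$ is finite-dimensional, then $I$ is finitely presented.

\noindent
(ii) If $N$ satisfies (a) and (b) and $I$ is linear, then $\Tor_2^B(B/I,k)$ is concentrated in degree $2$. Consequently, under these conditions on $N$ the algebra $B$ is universally Koszul.
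\end{lem}

\begin{proof}
Choose minimal homogeneous generators $c_j+p_j$ of $I$, of degrees $d_j$, where $c_j\in C$ and $p_j\in P$. Let $G=\oplus_jC(-d_j)$, let $\gamma:G\ra C$ be the map given by the elements $c_j$, and set
$$H=\ker\gamma,\qquad H^+=H\cap GC_+,\qquad H_P=\ker(\gamma\ot 1:G\ot_CP\ra P).$$
By minimality, the module $\Sigma\sub G\ot_CB$ of relations between our generators is contained in $GC_+\oplus(G\ot_CP)$. Since $p_jB_+=0$, the map $G\ot_CB\ra B$ agrees with $\gamma\ot 1$ on this submodule. Therefore $\Sigma=H^+\oplus H_P$. As $H_PB_+=0$, we get
\begin{equation}\label{rel1}
\Tor_2^B(B/I,k)\simeq\Sigma/\Sigma B_+=(H^+/H^+C_+)\oplus(H_P/H^+P),
\end{equation}
where $H^+P$ denotes the image of $H^+\ot_CP$ in $G\ot_CP$. The module $H/H^+$ embeds into $G/GC_+$, so it is finite-dimensional and is annihilated by $C_+$. Since $P/C_+P=Z$ and $H_P/HP=\Tor_1^C(X,P)$, Lemma \ref{torlem}(ii) gives an exact sequence
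\begin{equation}\label{rel2}
(H/H^+)\ot Z\ra H_P/H^+P\ra K''(X)(-2)\ra 0.
\end{equation}

(i) Since $C$ is coherent, $H$ is finitely generated, and so is its submodule $H^+$ of finite codimension. Together with \eqref{rel2}, this shows that both summands in \eqref{rel1} are finite-dimensional.

(ii) We can choose the generators so that the nonzero $c_j$ are linearly independent. Then $H=H'\oplus C(-1)^e$ and $H^+=H'\oplus C_+(-1)^e$ for some $e$, where $H'/H'C_+\simeq\Tor_2^C(X,k)$. By Lemmas \ref{torlem}(ii) and \ref{vanlem}(ii), the first summand in \eqref{rel1} and both outer terms in \eqref{rel2} are concentrated in degree $2$. The last assertion follows from Lemma \ref{uklem}.
\end{proof}

For $r\ge 1$ consider the following strengthening of condition (a):

\smallskip
\noindent
(a$_r$) for every ungraded right $F$-module $S$ with $\dim_kS\le r$, right multiplication by $1-N$ is bijective on $S^m$.
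\smallskip

\noindent
Note that (a$_1$) is the same as (a). The first step in the proof of the next lemma is a form of the weak algorithm for free algebras (see \cite{Co}, ch.~2).

\begin{lem}\label{finlem}
Let $D\ge 1$, and assume that $N$ satisfies (b) and (a$_r$) with $r=2^D$. Then $K''(C/\ov{I})$ is finite-dimensional for every right ideal $\ov{I}\sub C$ generated in degrees $\le D$.
\end{lem}

\begin{proof}
Let $J\sub F$ be the (inhomogeneous) right ideal obtained from $\ov{I}$ by setting $t=1$, and put $J_{\le j}=J\cap F_{\le j}$. We claim that
\begin{equation}\label{weak}
J_{\le j}=J_{\le D}\cdot F_{\le j-D}\qquad\text{for all } j\ge D.
\end{equation}
Indeed, $J$ is generated by $J_{\le D}$, so an element of $J_{\le j}$ can be written as $\sum_wa_ww$, where $a_w\in J_{\le D}$ and $w$ runs over the words of length at most $e$, for some $e$. Suppose that $D+e>j$. Comparing components of degree $D+e$, we see that $\deg a_w<D$ for all words $w$ of length $e$. We can then absorb the first letter of each such $w$ into $a_w$, which decreases $e$. This proves \eqref{weak}.

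Let $E_0\sub F_D$ be the space of degree $D$ components of elements of $J_{\le D}$, and let $E$ be a complement to $E_0$ in $F_D$. By \eqref{weak}, for $j\ge D$ the degree $j$ components of elements of $J_{\le j}$ form the space $E_0F_{j-D}$, which is a complement to $EF_{j-D}$ in $F_j$. It follows that the free module $EF$ embeds into $F/J$, with codimension at most $\dim F_{<D}<r$. Multiplication by $1-N$ is injective on $(EF)^m$, as one sees by looking at the terms of lowest degree. By (a$_r$), it is therefore injective on $(F/J)^m$.

Now let $J^h\sub C$ be the right ideal spanned by the homogeneous elements whose value at $t=1$ lies in $J$. Each graded component of $C/J^h$ embeds into $F/J$, so the previous paragraph shows that $K''(C/J^h)=0$. By left exactness, $K''(C/\ov{I})=K''(T)$, where $T=J^h/\ov{I}$.

Every homogeneous element of $J^h$ has the same value at $t=1$ as some homogeneous element of $\ov{I}$ of at least the same degree. Hence every element of $T$ is annihilated by a power of $t$. By \eqref{weak}, the ideal $J^h$ is generated in degrees $\le D$. Thus $T$ is finitely generated, and $Tt^e=0$ for some $e$. Since $C$ is coherent, each quotient $Y=Tt^j/Tt^{j+1}$ is a finitely presented $C$-module, and hence a finitely presented $F$-module. For such a module the map $Y_i\ot U\ra Y_{i+1}$ is injective for $i\gg 0$, because its kernel is $\Tor_1^F(Y,k)_{i+1}$. By Lemma \ref{vanlem}(i), the space $K''(Y)$ is finite-dimensional. Using left exactness once more, we conclude that $K''(T)$ is finite-dimensional.
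\end{proof}

\begin{thm}\label{boundedthm}
For every field $k$ and every $D\ge 1$ there exists a universally Koszul algebra $B$ such that all right ideals of $B$ generated in degrees $\le D$ are finitely presented, while some principal right ideal of $B$ is not finitely presented.
\end{thm}

\begin{proof}
Set $r=2^D$. Choose a nonzero homogeneous element $g\in F$ of positive degree $d$ that annihilates all $F$-modules of dimension $\le r$. For example, one can take the alternating sum of the products of the $r^2+1$ elements $y,xy,\ldots,x^{r^2}y$ in all possible orders. This sum is nonzero because the products are distinct words. It vanishes on matrices of size $\le r$ because any $r^2+1$ such matrices are linearly dependent.

Let $f=t^d-g$ and $\widetilde{P}=C/Cf$. This is a free left $F$-module with basis $1,t,\ldots,t^{d-1}$. Its truncation $P=\widetilde{P}_{\ge d-1}$ is therefore a free left $F$-module on the space $Z=\widetilde{P}_{d-1}$. Choose a basis $z_1,\ldots,z_m$ of $Z$. Then $tz=Nz$ for a unique matrix $N$ with entries in $U$. After shifting the grading so that $Z$ has degree $1$, the left $C$-module $P$ becomes the module \eqref{Pres} associated with $N$.

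Let us check that $N$ satisfies (b) and (a$_r$). The element $t^d$ acts on $\widetilde{P}$ by the rule $ut^j\mapsto ugt^j$, where $u\in F$ and $0\le j<d$. So $t$ acts injectively. If $\rho N=0$, then $t\cdot\rho z=0$, and hence $\rho=0$. This proves (b). Next, $t-1$ acts bijectively on $\widetilde{P}/P$, so we have isomorphisms of ungraded left $F$-modules
$$F^m/F^m(1-N)\simeq P/(t-1)P\simeq\widetilde{P}/(t-1)\widetilde{P}\simeq F/F(1-g).$$
Tensoring with a right module $S$ of dimension $\le r$, we obtain
$$S^m/S^m(1-N)\simeq S/S(1-g)=0.$$
Thus $1-N$ is surjective on the finite-dimensional space $S^m$, which proves (a$_r$).

Now let $B=B(N)=C\oplus P$. By Lemma \ref{Blem}(ii) this algebra is universally Koszul. By Lemmas \ref{Blem}(i) and \ref{finlem}, its right ideals generated in degrees $\le D$ are finitely presented. Finally, the right annihilator of $f$ in $B$ is $\{p\in P:fp=0\}$. Since $f$ commutes with $g$, this annihilator contains the classes of $g^j$, $j\ge 1$, which are linearly independent. It is therefore infinite-dimensional. As it is annihilated by $B_+$ on the right, it is not finitely generated, so $fB$ is not finitely presented.
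\end{proof}

\begin{rems}
1. The pencils used in Theorems \ref{mainthm} and \ref{boundedthm} satisfy the required conditions over every extension of $k$. Hence all the stated properties of these algebras persist after an arbitrary extension of the ground field.

\noindent
2. The algebra \eqref{example} is not universally Koszul on the left. Indeed, let $W$ be spanned by $x,y,z_2,z_3$ and $t-z_1$, and let $e\neq 0$ be the class of $t$ in $A/AW$. The first three relations give $xe=ye=te=0$. Hence $(t\ot x-x\ot t)\ot e$ is a nonzero element of degree $3$ in $\Tor_2^A(k,A/AW)$.
\end{rems}

\end{document}
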